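\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{known}[equation]{Earlier results}

\newcommand{\C}{\mathbb C}
\newcommand{\tX}{\tilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[A subexponential Durfee-type inequality]{A subexponential Durfee-type inequality for\\ smoothings of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

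\begin{abstract}
Koll\'ar and N\'emethi proved that $-\sigma\geq 2^{4-e}(p_g+1)$ for smoothings of Gorenstein surface singularities of embedding dimension $e$ with unimodular resolution intersection form.

We replace the exponentially small coefficient by $2^{-O(\sqrt e\log e)}$ and remove the Gorenstein assumption. Unimodularity can also be dropped once $p_g$ is large in terms of $e$. Among Gorenstein singularities of a given embedding dimension, only finitely many topological types can violate the new inequality. The main tool is an estimate for colengths of valuation ideals.
\end{abstract}

\maketitle

\section{Introduction}

{\bf The signature of a smoothing.}
Throughout, $(X,0)$ is a normal complex surface singularity of embedding dimension $e\geq 3$ and geometric genus $p_g$. Its minimal resolution $\tX$ has canonical class $K$ and $s$ exceptional curves. Given a one-parameter smoothing, we write $\sigma$ for the signature of its Milnor fiber and $\mu$ for the Milnor number.

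Durfee \cite{Durfee} conjectured that $\sigma\leq 0$ for every smoothing (the {\it weak inequality}), and that $6p_g\leq\mu$ for complete intersections (the {\it strong inequality}). Both turned out to be false as stated. One is thus led to ask which smoothings satisfy $-\sigma\geq c\cdot p_g$ with some $c>0$ depending only on $e$, and how large $c$ can be.

\begin{known}
Wahl \cite{Wahl} found a minimally elliptic singularity with $\sigma=1$, and Kerner and N\'emethi \cite{KeN} disproved the strong inequality in higher codimension.

Koll\'ar and N\'emethi \cite{KN} proved the weak inequality for hypersurfaces. They also showed that
\begin{equation}\label{eq:KN}
-\sigma\geq 2^{4-e}(p_g+1)
\end{equation}
if $(X,0)$ is Gorenstein and the intersection form of $\tX$ is unimodular.

Much more is now known for complete intersections. Enokizono \cite{Enokizono} obtained $-\sigma\geq \frac{8}{3e-5}p_g+s$ for these. For hypersurfaces, proofs of the strong inequality have appeared recently; see the account in \cite[\S1]{LYZ}. For Gorenstein singularities in general we know of no earlier improvement of (\ref{eq:KN}).
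\end{known}

Our results are expressed in terms of the constant
$$
\Lambda_e:=e^{17\sqrt e+27}=2^{O(\sqrt e\log e)}.
$$
(Here, as everywhere in this note, $e$ is the embedding dimension.)

\begin{theorem}\label{thm:main}
Let $(X,0)$ be a normal surface singularity of embedding dimension $e$, not necessarily Gorenstein. Every smoothing of $(X,0)$ satisfies
\begin{equation}\label{eq:main}
-\sigma\geq \frac{p_g+1}{\Lambda_e}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item The resolution intersection form is unimodular.
\item $p_g\geq (9\Lambda_e)^e$.
\item $(X,0)$ is numerically Gorenstein and its link does not belong to a certain finite set, which depends only on $e$.
\end{enumerate}
\end{theorem}

By (2), the weak inequality holds in each embedding dimension as soon as $p_g$ is large. Moreover, for fixed $e$ the number $-\sigma$ tends to infinity with the multiplicity (see Lemma \ref{lem:KE}); in \cite{KN} this was shown for strict complete intersections. Wahl's example shows that the finite set in (3) can be nonempty.

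The gain in the coefficient is asymptotic: $1/\Lambda_e$ exceeds $2^{4-e}$ for $e\geq 10^5$, but not for small $e$. For Gorenstein singularities and every $e$, the proof also gives (2) and (3) with any coefficient smaller than $2^{4-e}$, the threshold and the finite set being adjusted. We do not determine the optimal coefficient. In case (1) it is at most $8/(3e-5)$; see Section \ref{s:opt}.

Following \cite{KN}, we deduce the bounds on $\sigma$ from a comparison of $p_g$ with the minimum of $\chi(l)=-(l,l+K)/2$ over integral exceptional cycles $l$. This comparison does not involve a smoothing.

\begin{theorem}\label{thm:chi}
Every non-rational normal surface singularity of embedding dimension $e$ satisfies
$p_g+\min\chi\geq (p_g+1)/\Lambda_e$.
\end{theorem}

For numerically Gorenstein singularities, this is proved in \cite[\S2]{KN} with $2^e$ in place of $\Lambda_e$. The factor $2^e$ comes from de Fernex's bound on the colength of a product of ideals \cite[Appendix]{KN}, which is asymptotically sharp for powers of the maximal ideal. Our substitute is Proposition \ref{prop:key}. Roughly, it says that either multiplication by a valuation ideal increases colengths only moderately, or there is a valuation ideal of much smaller colength whose multiplicity is smaller by at most a polynomial factor in $e$. We apply this alternative about $\sqrt e$ times.

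\section{The minimum of the Riemann--Roch function}\label{s:chi}

Write the completed local ring $R$ of $(X,0)$ as a quotient of $S=\C[[x_1,\dots,x_e]]$. In this section and in the Appendix we regard resolutions as schemes over $R$. Let $Y\to X$ be any resolution. Each exceptional curve $E_i$ defines an order function $v_i:S\to\mathbb N\cup\{\infty\}$. For a rational cycle $D=\sum d_iE_i$, not necessarily effective, set
$$
I(D)=\{f\in S: v_i(f)\geq d_i\text{ for all }i\},\qquad
\ell(D)=\dim S/I(D),
$$
and $\|D\|=\sqrt{-(D,D)}$. None of these changes under pull-back to a higher resolution, so we identify a cycle with its pull-backs.

We define $\chi$ on $Y$ using $K_Y$. If $\pi$ is the blow-up of a point, with exceptional curve $F$, then $\chi(\pi^*l+nF)=\chi(l)+n(n+1)/2$. Hence
$$
q:=p_g+\min\chi
$$
is independent of $Y$, and the pull-back of a minimizing cycle is again minimizing. For every integral cycle $l$ we have
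\begin{equation}\label{eq:RR}
\ell(l)+h^1(\cO_Y(-l))=p_g+\chi(l).
\end{equation}
Indeed, $H^0(\cO_Y(-l))$ is the image of $I(l)$ in $R$ by normality. For $l'\geq l$, the cohomology sequence of $\cO_Y(-l')\subset \cO_Y(-l)$ shows that the two sides of (\ref{eq:RR}) change by the same amount from $l$ to $l'$, and they agree for $l=0$.

A cycle $G$ is {\it antinef} if $(G,E_i)\leq 0$ for all $i$; such a cycle is effective. Call an integral cycle $D$ {\it free} if $\cO_Y(-D)$ is globally generated. Given an antinef rational cycle $G$, pass to a resolution on which $I(G)\cO_Y=\cO_Y(-\hat G)$ is invertible. Then $\hat G$ is free, $\hat G\geq G$, and
\begin{equation}\label{eq:hat}
\ell(\hat G)=\ell(G),\qquad \|\hat G\|\geq \|G\|.
\end{equation}
The last inequality holds because $(\hat G-G,\hat G+G)\leq 0$.

\begin{lemma}\label{lem:min}
If $\min\chi<0$, then the minimum is attained at an antinef cycle $l>0$, and
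$$
1\leq \ell(l)\leq q,\qquad p_g\leq q+\|l\|^2.
$$
\end{lemma}

\begin{proof}
Among the finitely many minimizing cycles take a maximal one. Then
$0<\chi(l+E_i)-\chi(l)\leq 1-(l,E_i)$, so $l$ is antinef. It is nonzero since $\chi(l)<0$, and $\ell(l)\leq q$ by (\ref{eq:RR}). Finally, $\chi(l)\leq\chi(2l)=2\chi(l)+\|l\|^2$ gives $p_g-q=-\chi(l)\leq \|l\|^2$.
\end{proof}

It remains to bound $\|l\|^2$ by a multiple of $q$. We first show that colengths grow quadratically beyond $l$.

\begin{lemma}\label{lem:lower}
Let $l$ minimize $\chi$, let $D>0$ be free, and let $H$ be any rational cycle. Then
$$
\ell(l+2D-H)\geq \|D\|^2-\|D\|\,\|H\|-q.
$$
\end{lemma}

\begin{proof}
A general element of $I(D)$ has divisor $D+\Gamma$, where $\Gamma$ has no exceptional component and is therefore affine. Let $F$ be the smallest effective integral cycle with $F\geq 2D-H$. Consider the composite
$$
\rho:\ H^0(\cO_Y(-l))\to H^0(\cO_\Gamma(-l))\to H^0(\cO_{\Gamma\cap F}(-l)).
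$$
The second map is onto, and its target has dimension
$$
(\Gamma,F)\geq -(D,2D-H)\geq 2\|D\|^2-\|D\|\,\|H\|.
$$
The cokernel of the first map embeds into $H^1(\cO_Y(-l-\Gamma))\cong H^1(\cO_Y(D-l))$. By (\ref{eq:RR}) and the minimality of $\chi(l)$, its dimension is at most
$$
p_g+\chi(l-D)=p_g+2\chi(l)+\|D\|^2-\chi(l+D)\leq q+\|D\|^2.
$$
Thus $\rho$ has rank at least $\|D\|^2-\|D\|\,\|H\|-q$. On the other hand, $\rho$ vanishes on $I(l)\cap I(l+2D-H)=I(l+F)$, so its rank is at most $\ell(l+2D-H)$.
\end{proof}

The upper bounds for colengths are proved in the Appendix (Lemma \ref{lem:crude} and Proposition \ref{prop:key}). Let $D>0$. The first bound says that, for all rational cycles $A$,
\begin{equation}\label{eq:crude}
\ell(A+D)\leq e\,\ell(A)+e^{2e}\ell(D).
\end{equation}
The second provides, for each integer $m\geq1$, an antinef rational cycle $G$ with $\ell(G)\leq 3\ell(D)/m$ such that, for all $A$,
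\begin{equation}\label{eq:key}
\ell(A+D-2e^7G)\leq e(m+2)\,\ell(A)+3(m+1)\,\ell(D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
If $\min\chi=0$, then $q=p_g\geq 1$ and the claim is clear. Otherwise take $l$ as in Lemma \ref{lem:min}, and set
$$
a=\lceil 4\sqrt e\,\rceil,\qquad n=\lceil \sqrt e/2\rceil,\qquad m=3e^a,\qquad \kappa=(e+3)(m+2).
$$
Starting from $D_0=\hat l$, we construct free cycles $D_j>0$ such that
\begin{equation}\label{eq:ind}
\ell(D_j)\leq e^{-aj}q,\qquad \|D_j\|\geq (8e^7)^{-j}\|l\|.
\end{equation}
We claim that for some $j\leq n$ we reach a cycle with
\begin{equation}\label{eq:stop}
\|D_j\|^2\leq 2(\kappa^2+1)q.
\end{equation}

Suppose that $D=D_j$ has been constructed and $j<n$. Let $G$ be as in (\ref{eq:key}). Applying (\ref{eq:key}) first to $A=l$ and then to $A=l+D-2e^7G$, we get
$$
\ell(l+2D-4e^7G)\leq \kappa^2q.
$$
If $8e^7\|G\|\leq\|D\|$, then Lemma \ref{lem:lower} bounds the left side from below by $\frac12\|D\|^2-q$, and (\ref{eq:stop}) follows. Otherwise $D_{j+1}:=\hat G$ satisfies (\ref{eq:ind}) by (\ref{eq:hat}).

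Suppose that we arrive at $D=D_n$. Since $an\geq 2e$, we have $e^{2e}\ell(D)\leq q$. Two applications of (\ref{eq:crude}) give $\ell(l+2D)\leq (e^2+e+1)q$. Lemma \ref{lem:lower} with $H=0$ now yields $\|D\|^2\leq (e^2+e+2)q$, which implies (\ref{eq:stop}). This proves the claim.

Combining it with Lemma \ref{lem:min}, we obtain
$$
p_g+1\leq 2q+\|l\|^2\leq (8e^7)^{2n}(2\kappa^2+4)\,q.
$$
As $e\geq3$, we have $8e^7\leq e^9$ and $\kappa\leq 8e^{a+1}$, hence $2\kappa^2+4\leq e^{2a+7}$. Finally, $18n+2a+7\leq 17\sqrt e+27$.
\end{proof}

\section{Unimodular intersection forms}

In this section and the next, cycles live on the minimal resolution $\tX$ unless we say otherwise. Let $L$ be the lattice of integral cycles, and $Z_K\geq0$ the rational cycle numerically equivalent to $-K$. Recall that $(X,0)$ is {\it numerically Gorenstein} if $Z_K\in L$. Put $\Sigma=8p_g+K^2+s$. If $\xi=Z_K-2l$ with $l\in L$, then $8\chi(l)=K^2-\xi^2$. Therefore
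\begin{equation}\label{eq:xi}
\Sigma\geq 8q+\xi^2+s\qquad\text{for every }\xi\in Z_K+2L.
\end{equation}

For Gorenstein singularities $-\sigma=\Sigma$. In general one inequality survives. It combines the global computation of smoothing invariants, as in \cite{Wahl}, with the semicontinuity of $K^2$ (compare \cite[Chapter 5]{Kollar}). We include the argument.

\begin{lemma}\label{lem:sig}
Every smoothing of a normal surface singularity satisfies $-\sigma\geq\Sigma$.
\end{lemma}

\begin{proof}
By \cite[Appendix]{Looijenga}, the smoothing is the germ of a flat projective family $\mathcal V$ over a smooth curve, at the only singular point of a fiber $V_0$. Let $\tilde V$ be the minimal resolution of $V_0$, and $V_t$ a very general nearby fiber. A smooth projective surface has signature $K^2-8\chi(\cO)$. By Novikov additivity, the signature of $V_t$ minus that of $\tilde V$ is $\sigma+s$. Also, $\chi(\cO_{V_t})=\chi(\cO_{\tilde V})+p_g$ and $K_{\tilde V}^2=K_{V_0}^2+K^2$, where we use Mumford's intersection numbers on $V_0$. Hence
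$$
\sigma+\Sigma=K_{V_t}^2-K_{V_0}^2.
$$

Choose a relatively ample $H$ such that $\omega_{\mathcal V}(H)$ is relatively globally generated. Then $K_{V_t}+H$ and the Mumford pull-back of $K_{V_0}+H$ are nef. The reflexive sheaf $\cO_{\mathcal V}(n(K_{\mathcal V}+H))$ is flat over the curve. Its restriction to $V_0$ is torsion free, so it embeds into $\cO_{V_0}(n(K_{V_0}+H))$. By semicontinuity,
$$
h^0\bigl(V_t,n(K_{V_t}+H)\bigr)\leq h^0\bigl(V_0,n(K_{V_0}+H)\bigr).
$$
Letting $n\to\infty$ gives $(K_{V_t}+H)^2\leq (K_{V_0}+H)^2$. The terms involving $H$ are the same on both sides, since they are determined by the Hilbert polynomial. Thus $K_{V_t}^2\leq K_{V_0}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $L$ is unimodular, then $Z_K$ lies in $L$, and it is a characteristic element by adjunction. As in \cite[\S3]{KN}, we use the theorem of Elkies \cite{Elkies}: a negative definite unimodular lattice of rank $s$ has a characteristic element $\xi$ with $\xi^2+s\geq0$. Such a $\xi$ lies in $Z_K+2L$, so $-\sigma\geq \Sigma\geq 8q$. If $p_g>0$, Theorem \ref{thm:chi} gives $-\sigma\geq 8(p_g+1)/\Lambda_e$. If $p_g=0$, then $\ell(Z_K)=0$ by (\ref{eq:RR}), so $Z_K=0$ and $\Sigma=s\geq 1$.
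\end{proof}

\section{Arbitrary intersection forms}

Let $E=\sum E_i$ be the reduced exceptional curve of $\tX$. Without unimodularity we obtain $\xi$ by rounding $Z_K/2$. For numerically Gorenstein singularities this is done, with a smaller error term, in \cite[\S4]{KN}.

\begin{lemma}\label{lem:round}
Every normal surface singularity satisfies $\Sigma\geq 8q-3(K,E)-2$.
\end{lemma}

\begin{proof}
Put $k_i=(K,E_i)\geq0$, $\delta_i=(E-E_i,E_i)$ and $N=\frac12\sum\delta_i\geq s-1$. Adjunction gives $-E_i^2\leq k_i+2$. So for every real cycle $y=\sum y_iE_i$,
\begin{equation}\label{eq:form}
\|y\|^2\leq \sum_i(k_i+2-\delta_i)\,y_i^2+\sum_{i<j}(E_i,E_j)(y_i-y_j)^2.
\end{equation}

Write $Z_K/2=\sum z_iE_i$ and take $y_i=z_i-\lfloor z_i+u\rfloor$, where $u$ is uniformly distributed in $[0,1)$. Each $y_i$ and each $y_i-y_j$ has mean $0$ and takes values in an interval of length $1$, so its square has mean at most $1/4$. Hence, for some $u$, the cycle $\xi=2y\in Z_K+2L$ satisfies
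$$
\|\xi\|^2\leq (K,E)+\sum_i\max(2-\delta_i,0)+N.
$$
If $s=1$, we are done by (\ref{eq:xi}).

If $s\geq2$, the middle term is the number $n_1$ of indices with $\delta_i=1$. Apply (\ref{eq:form}) with $y_i=1/2$ for these indices and $y_i=1$ for the others. This gives
$$
0<(K,E)+(2s-2N-n_1)+\tfrac14n_1+\tfrac14n_1,
$$
that is, $n_1+4(N-s)\leq 2(K,E)-1$. As $N-s\geq-1$, we get $n_1+N-s\leq 2(K,E)+2$. Thus $\|\xi\|^2\leq s+3(K,E)+2$, and (\ref{eq:xi}) applies.
\end{proof}

In a fixed embedding dimension the error term is small compared to $p_g$.

\begin{lemma}\label{lem:KE}
Let $\nu$ be the multiplicity of $(X,0)$. For every integer $n\geq1$,
$$
n^2\nu\leq 2p_g+(2n)^e\qquad\text{and}\qquad n\,(K,E)\leq 4p_g+(2n)^e.
$$
In particular, $(K,E)\leq 20\,p_g^{1-1/e}$ if $p_g\geq 2^e$.
\end{lemma}

\begin{proof}
Take a resolution $Y$ on which the maximal ideal generates an invertible sheaf $\cO_Y(-Z)$, so that $\|Z\|^2=\nu$. A general section $\cO_Y\to\cO_Y(-2nZ)$ has a cokernel with affine support, hence $h^1(\cO_Y(-2nZ))\leq p_g$. By (\ref{eq:RR}), $\chi(2nZ)\leq\ell(2nZ)\leq (2n)^e$. Since $\chi\geq-p_g$ on integral cycles, it follows that
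$$
n^2\nu=\chi(2nZ)-2\chi(nZ)\leq (2n)^e+2p_g.
$$
The push-forward $Z'$ of $Z$ to $\tX$ satisfies $Z'\geq E$ and $\|Z'\|\leq\|Z\|$. As $K$ is nef,
$$
n\,(K,E)\leq n\,(K,Z')=n^2\|Z'\|^2-2\chi(nZ')\leq n^2\nu+2p_g.
$$
For the last claim take $n=\lfloor p_g^{1/e}/2\rfloor\geq p_g^{1/e}/4$.
\end{proof}

{\bf Large geometric genus.}
If $p_g\geq 2^e$, then Lemmas \ref{lem:sig}, \ref{lem:round} and \ref{lem:KE} give
\begin{equation}\label{eq:general}
-\sigma\geq 8q-62\,p_g^{1-1/e}.
\end{equation}
For $p_g\geq(9\Lambda_e)^e$ we have $62\,p_g^{1-1/e}\leq 7p_g/\Lambda_e$, while $8q\geq 8(p_g+1)/\Lambda_e$ by Theorem \ref{thm:chi}. This proves Theorem \ref{thm:main}(2). \qed

\medskip

{\bf Numerically Gorenstein singularities.}
Assume that $Z_K\in L$ and that some smoothing violates (\ref{eq:main}). Below, `bounded' means bounded in terms of $e$. By part (2), $p_g$ is bounded. So is $(K,E)$ by Lemma \ref{lem:KE}, and $\Sigma\leq-\sigma$ is bounded above.

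Since $K$ is nef, the Grauert--Riemenschneider--Laufer vanishing theorem gives $H^1(\cO_{\tX}(-jZ_K))=0$ for $j=1,2$. By (\ref{eq:RR}), $\ell(Z_K)=p_g$ and $\ell(2Z_K)=p_g-K^2$. If $Z_K\neq0$, then (\ref{eq:crude}) shows that $-K^2\leq (e+e^{2e})p_g$. So in all cases $s=\Sigma-8p_g-K^2$ is bounded.

Adjunction now bounds the self-intersections and the arithmetic genera of the $E_i$, and negative definiteness bounds the numbers $(E_i,E_j)$. Thus the sum of the $\delta$-invariants of the singular points of $E$ is bounded, and a bounded number of blow-ups turns $\tX$ into a good resolution. Only finitely many decorated dual graphs can occur. This proves Theorem \ref{thm:main}(3). \qed

\medskip

In the Gorenstein case one may instead insert into (\ref{eq:general}) the bound $q\geq 2^{1-e}(p_g+1)$ of \cite[\S2]{KN}. This gives the variant mentioned in the Introduction.

\section{Remarks on the optimal constants}\label{s:opt}

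Some dependence on $e$ is unavoidable in both theorems, as two standard families show.

\begin{example}
(a) Consider Brieskorn complete intersections with pairwise coprime exponents $a_1,\dots,a_e$. Their links are integral homology spheres. Put $r=e-2$ and $P=\prod a_i$. As all the $a_i$ tend to infinity, $p_g\sim \frac{r(3r+1)}{24}P$ and $K^2+s\sim-r^2P$. Hence $-\sigma/p_g\to 8/(3e-5)$.

(b) Let $C\subset\mathbb P^{e-1}$ be the smooth curve defined by the maximal minors of a general $t\times(t+e-3)$ matrix of linear forms. On the blow-up of the cone over $C$,
$$
p_g+\chi(nC)=\sum_{i=0}^{t-1}\binom{i+e-3}{i}\frac{(i-n)(i-n-1)}{2}.
$$
Letting $t\to\infty$ we find that $(p_g+\min\chi)/p_g\to 1/(e-1)^2$.
\end{example}

These examples are far from our bounds, and we have not been able to settle the following.

\begin{question}
Do Theorems \ref{thm:main} and \ref{thm:chi} hold with $\Lambda_e$ replaced by a polynomial in $e$?
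\end{question}

A different choice of parameters in Section \ref{s:chi} does not give this. The iteration needs about $e\log e/\log m$ steps, each of which costs a power of $e$, and the last one costs a power of $m$. These losses balance when $\log m$ is of order $\sqrt e\log e$.

\section{Appendix: Colengths of valuation ideals}

We keep the notation of Section \ref{s:chi}. Let $\fm$ be the maximal ideal of $S$ and put $B_k=\dim S/\fm^k=\binom{k+e-1}{e}$. Then $B_k\leq k^e$, and
\begin{equation}\label{eq:B}
B_{k+j}\leq (1+j/k)^eB_k\leq 3B_k\qquad\text{if } k\geq ej.
\end{equation}
We use two theorems on regular local rings containing $\C$.

\smallskip
\noindent{\bf Symbolic powers} \cite{ELS,HH}. If $\fq$ is a radical ideal all of whose minimal primes have height $e$, then $\fq^{(en)}\subset\fq^n$ for every $n\geq1$.

\smallskip
\noindent{\bf Brian\c con--Skoda} \cite{LS}. If $J$ is generated by $e$ elements, then the integral closure of $J^e$ is contained in $J$.

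\smallskip
The first step is to thicken $I(D)$ while keeping exact control of the colength. We lift $I(D)$ to a set of points, in the spirit of Hartshorne's lifting of monomial ideals \cite{Hartshorne}, and take the limit of the corresponding fat points.

\begin{lemma}\label{lem:fat}
For every effective rational cycle $D$ there are ideals $I(D)=I_1(D)\supset I_2(D)\supset\cdots$ of $S$ with the following properties.
\begin{enumerate}
\item $\dim S/I_k(D)=B_k\,\ell(D)$.
\item The first partial derivatives of elements of $I_{k+1}(D)$ lie in $I_k(D)$.
\item $I_{en}(D)\subset I(D)^n$.
\item If $\partial^\alpha f\in I(2kD)$ for all $|\alpha|<k$, then $f\in I_k(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D=0$ take $I_k(D)=S$. Otherwise choose an integer $N>0$ such that $N/d_i$ is an integer whenever $d_i>0$. Put $O=\C[[t]]$ and $T=S[[t]]$. Consider the formal arcs on $Y$ that meet some $E_i$ with $d_i>0$, at a smooth point of the exceptional curve, with contact order $N/d_i$. Let $\mathcal A\subset(tO)^e$ be the set of their images in $\C^e$. For $f\in S$,
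$$
w(f):=\min_{\gamma\in\mathcal A}\operatorname{ord}_t f(\gamma(t))=N\min_{d_i>0}\frac{v_i(f)}{d_i}.
$$
Thus $I(cD)=\{f:w(f)\geq cN\}$ for $c>0$.

Let $U\subset T$ be the free $O$-module spanned by elements of $S$ that form a basis of $S/I(D)$. We claim that every $F\in U\smallsetminus tU$ has order less than $N$ along some arc of $\mathcal A$. Indeed, $F_0=F|_{t=0}$ is not in $I(D)$, so $F_0(\gamma(t))$ has order $n<N$ for some $\gamma\in\mathcal A$. The coefficient of $t^n$ in $F(\gamma(\lambda t),t)$ is a polynomial in $\lambda$ with nonzero coefficient of $\lambda^n$. Since $\gamma(\lambda t)\in\mathcal A$ for $\lambda\in\C^*$, the claim follows.

Let $M$ be the submodule of the dual module $U^*$ generated by the evaluations along the arcs of $\mathcal A$. By the claim and the theory of elementary divisors, $t^{N-1}U^*\subset M$. By Nakayama's lemma there is a set $Q\subset\mathcal A$ of $\ell(D)$ arcs whose evaluations form a basis of $M$. The cokernel of the evaluation map $U\to O^Q$ is then killed by $t^{N-1}$.

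For $\gamma\in Q$ let $\fp_\gamma=(x_1-\gamma_1(t),\dots,x_e-\gamma_e(t))\subset T$. This is a prime of height $e$, and $T/\fp_\gamma^k$ is free of rank $B_k$ over $O$. We have just seen that $t^{N-1}\in\fp_\gamma+\bigcap_{\gamma'\neq\gamma}\fp_{\gamma'}$ for each $\gamma\in Q$. Raising this to the power $2k$, we find that the cokernel of
\begin{equation}\label{eq:interp}
T\longrightarrow\bigoplus_{\gamma\in Q}T/\fp_\gamma^k
\end{equation}
is killed by $t^{2k(N-1)}$. Let $\fq_k=\bigcap_\gamma\fp_\gamma^k$ be the kernel of (\ref{eq:interp}), and define $I_k(D)$ to be the image of $\fq_k$ in $S=T/tT$.

The $O$-module $T/\fq_k$ is free of rank $B_k\ell(D)$, which gives (1). Property (2) holds because $\partial/\partial x_i$ maps $\fp_\gamma^{k+1}$ into $\fp_\gamma^k$. If $f$ is as in (4), then by Taylor's formula its image under (\ref{eq:interp}) is divisible by $t^{2kN}$. It is therefore the image of $tF$ for some $F\in T$. So $f-tF\in\fq_k$, which proves (4).

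For $k=1$ the cokernel of (\ref{eq:interp}) is killed by $t^{N-1}$, and the same argument gives $I(D)\subset I_1(D)$. Equality follows from (1). Finally, $\fq_k$ is the $k$-th symbolic power of $\fq_1$. Hence $\fq_{en}\subset\fq_1^n$, and (3) follows by setting $t=0$.
\end{proof}

\begin{lemma}\label{lem:crude}
If $D>0$, there is an ideal $J$ generated by $e$ elements such that $I_{e^2}(D)\subset J\subset I(D)$. Consequently, {\rm(\ref{eq:crude})} holds for every rational cycle $A$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal reduction of the $\fm$-primary ideal $I(D)$. By Lemma \ref{lem:fat}(3) and the Brian\c con--Skoda theorem, $I_{e^2}(D)\subset I(D)^e\subset J$. Since $J\cdot I(A)\subset I(A+D)$, we get
$$
\ell(A+D)\leq\dim J/JI(A)+\dim S/J\leq e\,\ell(A)+B_{e^2}\,\ell(D),
$$
and $B_{e^2}\leq e^{2e}$.
\end{proof}

The next lemma uses Flanders's argument on linear spaces of matrices of bounded rank \cite{Flanders}.

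\begin{lemma}\label{lem:fl}
Let $M$ be an $S$-module of finite length, generated by a $\C$-subspace $V$. For every $m\geq 1$ there are $h_1,\dots,h_m\in V$ and an ideal $\fg\subset S$ such that
$\fg M\subset\sum Sh_j$ and $\dim S/\fg\leq (\dim M)/m$.
\end{lemma}

\begin{proof}
Choose the $h_j\in V$ successively, so that the submodule generated by $h_j$ in $M_j=M/\sum_{i<j}Sh_i$ has the largest possible dimension $r_j$. Then $r_1\geq\dots\geq r_m$ and $\sum r_j\leq\dim M$. So the annihilator $\fg$ of $h_m\in M_m$ has colength $r_m\leq(\dim M)/m$.

We now work in $M_m$. Suppose that $gh\notin Sh_m$ for some $g\in\fg$ and $h\in V$. Pick $a_1,\dots,a_{r_m}\in S$ such that the $a_ih_m$ form a basis of $Sh_m$. For general $\lambda\in\C^*$, the elements $a_i(h_m+\lambda h)$ and $gh=\lambda^{-1}g(h_m+\lambda h)$ are linearly independent. Then $\dim S(h_m+\lambda h)>r_m$, a contradiction.
\end{proof}

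We apply this to a module of principal parts. The annihilator that we obtain can then be enlarged by differentiation.

\begin{proposition}\label{prop:key}
For every rational cycle $D>0$ and every integer $m\geq1$ there is an antinef rational cycle $G$ with $\ell(G)\leq 3\ell(D)/m$ such that
$$
\ell(A+D-2e^7G)\leq e(m+2)\,\ell(A)+3(m+1)\,\ell(D)
$$
for all rational cycles $A$.
\end{proposition}

\begin{proof}
Let $S_x$ and $S_y$ be the two copies of $S$ in $\C[[x,y]]$, where $x=(x_1,\dots,x_e)$ and $y=(y_1,\dots,y_e)$. Put $\Delta=(y_1-x_1,\dots,y_e-x_e)$ and $P_j=\C[[x,y]]/\Delta^j$. The ring $P_j$ is free of rank $B_j$ over each of $S_x$ and $S_y$, with basis $(y-x)^\alpha$, $|\alpha|<j$. For an ideal $\fc\subset S$ we write $\fc(x)$ for the ideal generated by its copy in $S_x$. Set $\fb=I(D)$, $k=e^3$ and $n=e^4$.

\smallskip
{\it Step 1: the cycle $G$.}
The $S_y$-module $P_{n+k}/\fb(x)$ is generated by the image of $S_x$. By (\ref{eq:B}) its dimension is $B_{n+k}\ell(D)\leq 3B_n\ell(D)$. Lemma \ref{lem:fl} gives $h_1,\dots,h_m\in S$ and an ideal $\fg\subset S$ of colength at most $3B_n\ell(D)/m$ such that
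$$
g(y)f(x)\in\sum_{j=1}^m S_y\,h_j(x)+\fb(x)+\Delta^{n+k}\qquad(g\in\fg,\ f\in S).
$$
Apply $\partial_y^\alpha$ with $|\alpha|<n$. This operator preserves the first two terms on the right and maps $\Delta^{n+k}$ into $\Delta^k$. Let $\fg'\subset S$ be the ideal generated by all $\partial^\alpha g$ with $g\in\fg$ and $|\alpha|<n$. Put $h_0=1$ and $W=\sum_{j=0}^mS_y\,h_j(x)\subset P_k$. We conclude that, in $P_k$,
\begin{equation}\label{eq:gen}
g(y)f(x)\in W+\fb(x)\qquad(g\in\fg',\ f\in S).
\end{equation}

From now on let $g$ be a general linear combination of generators of $\fg'$. For every $i$, the number $v_i(g)$ is the minimum of $v_i$ on $\fg'$, and it is finite because $\fg'$ has finite colength. Define
$$
G=\frac1{2n}\sum_i v_i(g)E_i.
$$
This cycle is antinef, since $2nG$ is the exceptional part of the divisor of $g$. As $\fg'\subset I(2nG)$, Lemma \ref{lem:fat}(4) gives $\fg\subset I_n(G)$. Comparing colengths, we get $B_n\ell(G)\leq 3B_n\ell(D)/m$, which is the required bound on $\ell(G)$.

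\smallskip
{\it Step 2: replacing $\fb(x)$ by an ideal with few generators.}
By (\ref{eq:gen}), for $1\leq i\leq e$ and $0\leq j\leq m$ there are $\eta_{ij}\in\fb(x)\subset P_k$ such that
$$
g(y)\,x_ih_j(x)-\eta_{ij}\in W.
$$
Take $J$ as in Lemma \ref{lem:crude}, and let $\cJ\subset P_k$ be the ideal generated by $J(x)$ and the $\eta_{ij}$. It has $e(m+2)$ generators and is contained in $\fb(x)$.

The $S_y$-module $W+\cJ$ contains $1$ and is stable under multiplication by each $g(y)x_i$. The monomials $x^\alpha$ with $|\alpha|<k$ generate $P_k$ over $S_y$. Therefore
\begin{equation}\label{eq:gk}
g(y)^kP_k\subset W+\cJ.
\end{equation}

Next, let $f\in I_{k+e^2}(D)$. By Lemma \ref{lem:fat}(2), $\partial^\alpha f\in I_{e^2}(D)\subset J$ for $|\alpha|<k$. Thus
$$
f(y)=\sum_{|\alpha|<k}\partial^\alpha f(x)\frac{(y-x)^\alpha}{\alpha!}\in\cJ.
$$
So the $S_y$-module $(W+\cJ)/\cJ$, which has $m+1$ generators, is killed by $I_{k+e^2}(D)$. By Lemma \ref{lem:fat}(1) and (\ref{eq:B}),
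\begin{equation}\label{eq:W}
\dim\,(W+\cJ)/\cJ\leq 3(m+1)B_k\,\ell(D).
\end{equation}

\smallskip
{\it Step 3: comparing ranks.}
Put $\fc=I(A+D)$, and let $r$ be the rank over $\C$ of multiplication by $g(y)^k$ on $P_k/\fc(x)$. Since $I(A)\,\fb\subset\fc$, the image of $\cJ$ in this ring is killed by $I(A)(x)$. Its dimension is therefore at most $e(m+2)B_k\ell(A)$. Together with (\ref{eq:gk}) and (\ref{eq:W}), this gives
$$
r\leq B_k\bigl(e(m+2)\,\ell(A)+3(m+1)\,\ell(D)\bigr).
$$

On the other hand, $P_k/\fc(x)=\bigoplus_{|\alpha|<k}(S/\fc)\,(y-x)^\alpha$. If the summands are ordered by $|\alpha|$, then multiplication by $g(y)^k$ is block triangular, and each of its $B_k$ diagonal blocks is multiplication by $g^k$ on $S/\fc$. Hence $r\geq B_k\dim S/(\fc:g^k)$. The $v_i$ are additive on products, so
$$
(\fc:g^k)=I(A+D-2nkG)=I(A+D-2e^7G).
$$
The two bounds on $r$ give the assertion.
\end{proof}

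\end{document}
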